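# Birationality of the tangent map for rational curves of nearly minimal degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a polarized uniruled projective variety, we show that the tangent map is birational for every dominating family of rational curves whose degree is less than $3/2$ times the least possible one. For curves of minimal degree on a manifold this is a theorem of Hwang and Mok. The constant $3/2$ is optimal in every dimension $\geq 2$. As an application, if two general points are joined by a rational curve in this range of degrees, then the variety is birational to a finite quotient of projective space.

## §1. Introduction

Let $X$ be an irreducible uniruled complex projective variety, possibly singular. Let $\mathcal K$ be an irreducible component of the space $\mathrm{RatCurves}^n(X)$ of [Ko], with universal family $\rho:\mathcal U\to\mathcal K$ and evaluation $\mu:\mathcal U\to X$. We call $\mathcal K$ *dominating* if $\mu$ is dominant. Sending a pointed curve to its tangent direction then defines the *tangent map*
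$$\tau:\mathcal U\dashrightarrow\mathcal C\subset\mathbb PT(X),$$
where $\mathcal C$ is the closure of the image. For a nef Cartier divisor $L$, write $L\cdot\mathcal K$ for the degree of the members of $\mathcal K$, and put
$$\delta(L):=\min\{L\cdot\mathcal K:\ \mathcal K\text{ dominating}\}.$$

Hwang and Mok [HM] proved that $\tau$ is birational when $X$ is smooth and $\mathcal K$ is *minimal*, meaning that $\mu^{-1}(x)$ is projective for general $x$. The basic case is $L\cdot\mathcal K=\delta(L)$ with $L$ ample. Kebekus and Kovács [KK] obtained birationality under additional hypotheses, and examples in [HK] and [CD] show that $\tau$ need not embed $\mu^{-1}(x)$.

Both proofs of birationality need the curves through a general point to form a complete family, and some restriction is necessary. On a cubic threefold, for instance, six conics share a general tangent direction. We determine how far the degree can be raised above the minimum, allowing the curves through a general point to break.

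**Theorem 1.** *Let $L$ be a nef divisor on a uniruled projective variety $X$. If a dominating component $\mathcal K$ satisfies*
$$L\cdot\mathcal K<\tfrac32\,\delta(L),$$
*then its tangent map $\tau:\mathcal U\dashrightarrow\mathcal C$ is birational.*

The same argument separates different components.

**Theorem 2.** *If two distinct dominating components satisfy $L\cdot\mathcal K_1+L\cdot\mathcal K_2<3\,\delta(L)$, then $\mathcal C_1\neq\mathcal C_2$.*

Both bounds are optimal. In every dimension $\geq2$ there are manifolds with ample $L$ on which equality holds and the conclusions fail (Section 4).

A minimal component need not have minimal degree [CD], and Theorem 1 says nothing about those of large degree. Combined with [HM], it shows that on a projective manifold $\tau$ is birational unless $\mathcal K$ is non-minimal and $L\cdot\mathcal K\geq\frac32\delta(L)$ for every nef $L$.

Since $L$ is only required to be nef, Theorem 1 can be applied on any blow-up of $X$. This gives more information even about curves of minimal degree.

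**Corollary 1.** *In Theorem 1, let $X$ be smooth and let $Z\subsetneq X$ be a closed subvariety. Let $\mathcal K'$ be an irreducible component of the set of members of $\mathcal K$ meeting $Z$. If $\mathcal K'$ sweeps out a dense subset of $X$, then its tangent map is birational onto its image.*

Cho, Miyaoka and Shepherd-Barron [CMS] showed that a normal projective variety is a finite quotient of $\mathbb P^n$ if two general points are joined by a member of a minimal component. We obtain a birational counterpart in the larger range of degrees.

**Theorem 3.** *In Theorem 1, suppose that two general points of $X$ lie on a member of $\mathcal K$, and let $n=\dim X$. Then there are a finite group $\Gamma\subset PGL(n+1)$ and a birational map $\mathbb P^n/\Gamma\dashrightarrow X$ under which the general members of $\mathcal K$ are the images of lines.*

The proof of Theorem 1 has two parts. One is the reduction, due to Hwang and Mok, to the case where $\tau$ dominates $\mathbb PT(X)$. We adapt it to non-minimal components in Section 3. In that case the curves are quasi-lines, and the degree of $\tau$ is the invariant $e_0$ of Ionescu and Voica [IV].

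At this point [HM] invokes [CMS]. The ruled surface argument of [CMS] and [Ke] is not available when the curves break. We replace it by a study of the surface of stable maps obtained by smoothing two quasi-lines while fixing three general points. This is the second part, carried out in Section 2. Theorem 3 and the examples are in Section 4.

## §2. Quasi-lines and stable maps through three points

Let $Y$ be a projective manifold of dimension $k$. Here a *rational curve* is a non-constant morphism $g:\mathbb P^1\to Y$, and $[g]$ is the numerical class of $g_*[\mathbb P^1]$. It is *free* if $g^*T(Y)$ is globally generated. We use the following facts from [Ko, II.3].

- The scheme $\mathrm{Hom}(\mathbb P^1,Y)$ is smooth at a free curve, and the deformations of that curve sweep out a dense subset of $Y$.
- There is a countable union $Y^{\rm nf}$ of proper subvarieties such that every rational curve through a point outside $Y^{\rm nf}$ is free.

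The curve $g$ is *standard* if $g^*T(Y)\cong\mathcal O(2)\oplus\mathcal O(1)^p\oplus\mathcal O^{k-1-p}$ for some $p$. It is then an immersion, birational onto its image. If $p=k-1$ we call it a *quasi-line*. The term comes from [BBI], but we allow the image to be singular. Marked curves are taken up to reparametrization. The normal bundle $N$ of a quasi-line has $H^0(N(-2))=H^1(N(-2))=0$, which gives the following.

**(2.1)** The space of quasi-lines with one marked point is étale over $\mathbb PT(Y)$, by the tangent direction.

**(2.2)** The space of quasi-lines with two distinct marked points is étale over $Y\times Y$, by evaluation.

We say that a class *contains $m$ free curves* if it is the sum of the classes of $m$ free curves and of an effective cycle, possibly zero. All stable maps will have genus zero; see [FP] for their moduli. Stability has the following consequence.

**(2.3)** If a node of a stable map cuts off a subcurve carrying exactly one marked point, then this subcurve has a non-contracted component whose image contains the image of that point.

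We begin with a familiar form of bend-and-break.

**Lemma 1.** *Suppose that the general member of a component of $\mathrm{Hom}(\mathbb P^1,Y)$ is free and that its class does not contain two free curves. Then the general member is standard.*

*Proof.* Let $g$ be a very general member. It is birational onto its image, since otherwise $[g]$ would contain two free curves. The points $x=g(0)$ and $x'=g(\infty)$ are distinct and lie outside $Y^{\rm nf}$.

If $g$ is not standard, then $h^0(g^*T(Y)(-2))\geq2$. By generic smoothness, this is the dimension of the space of deformations fixing the two points. We therefore get a family of two-pointed stable maps over a complete curve, with irreducible general fiber and moving image, whose two sections are contracted to $x$ and $x'$. Both sections have negative self-intersection.

If the sections met the same component of every fiber, contracting the other components would make them disjoint sections of a $\mathbb P^1$-bundle. Their self-intersections would then add up to zero. So a node separates them in some fiber, and (2.3) yields two free components. ∎

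For the rest of this section assume $k\geq2$.

**Lemma 2.** *A very general triple $(x_1,x_2,x_3)\in Y^3$ has the following properties.*

(a) *Every rational curve through one of the $x_i$ is free.*

(b) *A rational curve through two of the $x_i$ is a quasi-line, unless its class contains two free curves.*

(c) *For $\{i,j,l\}=\{1,2,3\}$, a quasi-line through $x_i,x_j$ and a quasi-line through $x_i,x_l$ have no common tangent direction at $x_i$. In particular, no quasi-line passes through all three points.*

*Proof.* For (a), take the points outside $Y^{\rm nf}$.

For (b), consider a component of $\mathrm{Hom}(\mathbb P^1,Y)$ which dominates $Y^2$ by $g\mapsto(g(0),g(\infty))$ and whose class does not contain two free curves. Its general member is standard by Lemma 1, and has no trivial summand by generic smoothness. So it is a quasi-line, and the component has dimension $2k+1$. The members that are not quasi-lines form a set of dimension $\leq2k$, invariant under rescaling of $\mathbb P^1$. They cannot dominate $Y^2$. There are only countably many components, so (b) follows.

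By (2.1), pairs of pointed quasi-lines with the same tangent direction form countably many families of dimension $2k-1$. Adding a point on each curve gives dimension $2k+1<3k$. This proves (c). ∎

Fix such a triple, and fix **a class $\beta$ that does not contain three free curves**. Let $S$ be a smooth projective surface carrying a family $f:\mathcal Q\to Y$ of stable maps of class $\beta$. We assume that the general fiber is irreducible and that there are three marked sections $\sigma_i$, with $f\circ\sigma_i\equiv x_i$.

Let $\psi_i$ be the cotangent line bundle along $\sigma_i$. The derivative of $f$ along the fibers gives
$$D_i\in H^0(S,\psi_i)\otimes T_{x_i}(Y).$$
Each fiber has a unique *central* component, onto which the three marked points project to distinct points. Contracting the other components defines a morphism $z:\mathcal Q\to\mathbb P^1$ sending $(\sigma_1,\sigma_2,\sigma_3)$ to $(1,0,\infty)$. Let
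$$\epsilon_i\in H^0(S,\psi_i)$$
be the derivative of $z$ along $\sigma_i$, using $1/z$ for $i=3$. It vanishes exactly where $\sigma_i$ is not on the central component, so it is not identically zero.

The next three statements remain valid when the indices are permuted.

**Lemma 3.** *For $s\in S$, we have $\epsilon_2(s)=\epsilon_3(s)=0$ if and only if $\sigma_1(s)$ lies on a contracted component $Q_1$. In this case $Q_1$ is central and meets exactly two other components, $Q_2\ni\sigma_2(s)$ and $Q_3\ni\sigma_3(s)$. The restrictions of $f$ to $Q_2$ and $Q_3$ are quasi-lines, with distinct tangent directions at their nodes on $Q_1$.*

*Proof.* Call a component of the fiber *essential* if it is not contracted and its image contains some $x_i$. By Lemma 2(a) and the assumption on $\beta$, there are at most two essential components.

Suppose $\epsilon_2(s)=\epsilon_3(s)=0$. Then $\sigma_2(s)$ and $\sigma_3(s)$ lie on two different branches attached to the central component. By (2.3), each branch has an essential component. The component carrying $\sigma_1(s)$ lies in neither branch, so it is contracted.

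Conversely, suppose that this component is contracted. Let $Q_1$ be the maximal connected contracted subcurve containing it. It carries no other marked point, and every component meeting it is essential. By stability, $Q_1$ is irreducible and meets exactly two components $Q'$ and $Q''$. These are all the essential components.

If $\sigma_2(s)$ or $\sigma_3(s)$ were on a contracted component, that component would also meet both $Q'$ and $Q''$. This is impossible in a tree. So both points lie on $Q'\cup Q''$.

Neither $[f|_{Q'}]$ nor $[f|_{Q''}]$ contains two free curves, since $\beta$ does not contain three. By Lemma 2(b) and (c), the two marked points lie on different components, and these are quasi-lines with distinct tangent directions at $x_1$. The remaining assertions follow. ∎

Put $W=\{\epsilon_2=\epsilon_3=0\}$. We need the shape of $D_1$ near $W$. Expansions of this kind at a contracted component are well known in Gromov–Witten theory; compare [VZ].

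**Lemma 4.** *Near a point $s_0\in W$, in local frames of the $\psi_i$,*
$$D_1=\epsilon_2V_2+\epsilon_3V_3,$$
*where $V_2,V_3$ are holomorphic functions with values in $T_{x_1}(Y)$. At points of $W$, the vector $V_j$ spans the tangent direction of $f|_{Q_j}$ at its node on $Q_1$.*

*Proof.* Choose local sections $\sigma'_2,\sigma'_3$ through general points of $Q_2,Q_3$. Define $w_2$ and $w_3$ in the same way as $z$, by sending $(\sigma_3,\sigma_2',\sigma_2)$ and $(\sigma_2,\sigma_3',\sigma_3)$ respectively to $(0,1,\infty)$. Over $s_0$, the function $w_j$ is a coordinate on $Q_j$ vanishing at the node. Use $dz$, $d(1/w_2)$, $d(1/w_3)$ as frames of $\psi_1,\psi_2,\psi_3$. On a smooth fiber, comparing zeros and poles gives
$$w_2=\epsilon_2/z,\qquad w_3=\epsilon_3z.$$

For small $r$, the set $\{|w_2|\leq r,\ |w_3|\leq r\}$ over $s_0$ consists of $Q_1$ and two small discs. Hence, for $s$ near $s_0$, the map $f$ sends this set into a coordinate chart around $x_1$. On a smooth fiber the set is an annulus containing $z=1$. On it we have the Laurent expansion
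$$f=a_0+\sum_{m\geq1}a_mw_2^m+\sum_{m\geq1}b_mw_3^m .$$
The coefficients $a_m,b_m$ are Cauchy integrals over the circles $|w_2|=r$ and $|w_3|=r$. They are therefore holomorphic for all $s$ near $s_0$, and are $O(r^{-m})$. Differentiating at $z=1$ gives the formula, with
$$V_2=-\sum m\,a_m\epsilon_2^{m-1},\qquad V_3=\sum m\,b_m\epsilon_3^{m-1}.$$
On $W$ these reduce to $-a_1$ and $b_1$. Up to sign, they are the derivatives of $f|_{Q_2}$ and $f|_{Q_3}$ at the nodes. ∎

After blowing up $S$, we may assume that $\epsilon_2,\epsilon_3$ generate the ideal of an effective divisor $G$ with support $W$. This does not change the numbers $\psi_i\cdot\psi_j$. Dividing by the equation of $G$, we get sections $\bar\epsilon_j$ of $\psi_j-G$ for $j=2,3$. Their zero divisors $E_2,E_3$ are disjoint. By Lemma 4 we also get a section $\bar D$ of $(\psi_1-G)\otimes T_{x_1}(Y)$. It has no zero on $G$, because $V_2$ and $V_3$ are linearly independent there.

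**Proposition 1.** *The classes $\psi_i$ and $M:=\psi_1-G$ are nef, and*
$$M\cdot G=\psi_2\cdot\psi_3,\qquad M^2=\psi_1^2-\psi_2\cdot\psi_3 .$$
*In particular $\psi_1^2\geq\psi_2\cdot\psi_3$.*

*Proof.* Let $C\subset S$ be an irreducible curve. If $\sigma_i$ is on a contracted component all along $C$, then $\epsilon_i$ trivializes $\psi_i|_C$ by Lemma 3. Otherwise, the first derivative of $f$ at $\sigma_i$ that does not vanish identically on $C$ gives a non-zero section of a positive power of $\psi_i|_C$. Thus $\psi_i$ is nef.

If $C$ meets $G$, then $\bar D|_C\neq0$ and $M\cdot C\geq0$. If not, then $M\cdot C=\psi_1\cdot C\geq0$. Thus $M$ is nef.

Now let $C$ be a component of $G$. By (2.2), the two-pointed quasi-lines $f|_{Q_2}$ and $f|_{Q_3}$ are constant along $C$. So $D_2$ and $D_3$ are nowhere zero on $C$ and have constant directions. They trivialize $\psi_2|_C$ and $\psi_3|_C$, while $\epsilon_1$ trivializes $\psi_1|_C$. Hence $\psi_i\cdot G=0$ for all $i$. From $E_2\cdot E_3=0$ we get $\psi_2\cdot\psi_3=-G^2$, and both formulas follow. ∎

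We apply this to the projection of a quasi-line from a general point. Write $\beta=\beta_1+\beta_2$. Let $\ell$ be a quasi-line of class $\beta_2$ with $\ell(0)=x_2$ and $\ell(\infty)=x_3$. Consider pairs $(g,t)$, where $t\in\mathbb C^*$ and $g$ is a two-pointed quasi-line of class $\beta_1$ with
$$g(0)=x_1,\qquad g(\infty)=\ell(t).$$
By (2.2) these pairs form a smooth curve, étale over $\mathbb C^*$. Let $B^o$ be one of its components. Let $\phi:B^o\to\mathbb PT_{x_1}(Y)$ assign to $(g,t)$ the tangent direction of $g$ at $0$.

**Proposition 2.** *We have $\phi=h\circ t$, where $h$ is an isomorphism from $\mathbb P^1$ onto a line in $\mathbb PT_{x_1}(Y)$.*

*Proof.* *Step 1: the surface.* Gluing $g$ to $\ell$ gives a three-pointed stable map $f$ of class $\beta$. On $\ell$, the bundle $f^*T(Y)(-\sigma_1-\sigma_2-\sigma_3)$ is $\mathcal O\oplus\mathcal O(-1)^{k-1}$. It has the same type on $g$ after twisting down by the node. So it has $h^1=0$ and $h^0=2$.

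It follows that the space of stable maps sending the marked points to $x_1,x_2,x_3$ is a smooth surface at $f$, and that the node can be smoothed. Take its irreducible component containing $B^o$. A generically finite cover of this component is a smooth projective surface $S$ carrying a family as above. We blow it up so that $G$ is defined.

Let $B$ be the normalization of a curve in $S$ dominating $B^o$. Then $t$ extends to a morphism $t:B\to\mathbb P^1$. Over $B$ the family is glued from two families of stable maps. By uniqueness of stable limits, the one containing $\ell$ is pulled back by $t$ from the family of three-pointed maps $(\ell;t,0,\infty)$, $t\in\mathbb P^1$.

In this last family, $z$ is the coordinate of $\ell$ divided by $t$. So $\epsilon_2$ has a simple zero at $t=\infty$. It has no other zero, since at $t=0$ the point $\sigma_2$ lies on the new central component. The same reasoning applies to $\epsilon_3$. Thus
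$$\epsilon_1|_B=0,\qquad \operatorname{div}(\epsilon_2|_B)=t^*[\infty],\qquad \operatorname{div}(\epsilon_3|_B)=t^*[0].\tag{2.4}$$
In particular $B$ does not meet $G$, on which $\epsilon_1$ has no zero.

*Step 2: the classes $\psi_i$ coincide.* For $\{i,j,l\}=\{1,2,3\}$ put $a_i=\psi_i^2$ and $b_i=\psi_j\cdot\psi_l$. Proposition 1 and the Hodge index theorem give
$$a_i\geq b_i,\qquad b_i^2\geq a_ja_l\geq b_jb_l .$$
By (2.4) and nefness, $\psi_1\cdot\psi_j\geq\psi_j\cdot B>0$ for $j=2,3$. So $b_2,b_3>0$, and then $b_1>0$.

Applying the second inequality to the smallest $b_i$, we see that all $b_i$ are equal. All $a_i$ then have this same value. The Hodge index theorem now gives $\psi_1\equiv\psi_2\equiv\psi_3$. Consequently
$$M^2=0,\qquad M\cdot G>0,\qquad E_2\equiv E_3\equiv M,$$
and
$$\psi_1\cdot B=\deg t.\tag{2.5}$$

*Step 3: the pencil.* Let $M_0$ be the moving part of the linear system given by $\bar D$. It is nef, and $0\leq M_0^2\leq M_0\cdot M\leq M^2=0$. So it has no base points. It defines a morphism $\phi:S\to\mathbb PT_{x_1}(Y)$ which agrees on $B$ with the given map.

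The fixed part misses $G$, so $M_0\cdot G>0$. Hence $\phi(S)$ is a curve, dominated by some component $G^0$ of $G$.

Along $G^0$, the quasi-lines $f|_{Q_2}$ and $f|_{Q_3}$ have constant tangent directions $v_2\neq v_3$ at $x_1$. We have $\bar D=\bar\epsilon_2V_2+\bar\epsilon_3V_3$, and on $G^0$ the vector $V_j$ is a nowhere vanishing multiple of $v_j$. Thus $\phi(S)$ is the line through $v_2$ and $v_3$, and on the normalization of $G^0$ we have
$$\phi^*[v_3]=E_2,\qquad \phi^*[v_2]=E_3.\tag{2.6}$$

Since $E_j\cdot M_0=0$, the divisor $E_j$ is supported in fibers of $\phi$. Since $E_j^2=0$, Zariski's lemma [BHPV, III.8.2] shows that it is the pull-back of a $\mathbb Q$-divisor on the base of the Stein factorization of $\phi$. The curve $G^0$ surjects onto this base. Therefore (2.6) holds on all of $S$.

Restrict (2.6) to $B$ and use (2.4). We obtain $\phi^*[v_3]=t^*[\infty]$ and $\phi^*[v_2]=t^*[0]$. This proves the proposition. ∎

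The conclusion passes to special positions, which gives the main result of this section.

**Proposition 3.** *Let $g_1,g_2$ be pointed quasi-lines on $Y$ with the same image in $\mathbb PT(Y)$. If $[g_1]+[g_2]$ does not contain three free curves, then $g_1$ and $g_2$ are the same pointed curve.*

*Proof.* Let the marked points be $\infty$ for $g_1$ and $1$ for $g_2$. Put $x=g_1(0)$ and $y=g_1(\infty)=g_2(1)$.

By (2.2), for $(x',y')$ near $(x,y)$ there is a unique two-pointed quasi-line near $g_1$ joining $x'$ to $y'$. Let $\Phi(x',y')\in\mathbb PT_{x'}(Y)$ be its tangent direction at $x'$. By (2.1), the map $\Phi(x,\cdot)$ is a submersion at $y$, and its fiber through $y$ is the arc of $g_1$ near $\infty$. Trivialize $T(Y)$ near $x$ and choose affine coordinates around $\Phi(x,y)$.

By (2.2) again, there are points $x^{(m)}\to x$ and quasi-lines $\ell_m\to g_2$ such that the triples $(x^{(m)},\ell_m(0),\ell_m(\infty))$ satisfy Lemma 2. By Proposition 2, each coordinate of
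$$t\mapsto\Phi\big(x^{(m)},\ell_m(t)\big)$$
is fractional linear or constant on a fixed disc around $t=1$. By Hurwitz's theorem, each coordinate of the limit $t\mapsto\Phi(x,g_2(t))$ is injective or constant.

The derivative of the limit vanishes at $t=1$, because $g_2$ is tangent to $g_1$ there. So the limit is constant, and the arc of $g_2$ near $1$ is the arc of $g_1$ near $\infty$. Both maps are birational onto their images, so they are the same pointed curve. ∎

## §3. Birationality of the tangent map

Let $X$ be a projective manifold and let $\mathcal K$ be a dominating component whose general member is standard. We replace $\mathcal K$ by its open subset of standard curves. Then $\tau$ is an immersion, because the normal bundles satisfy $H^0(N(-2))=0$.

Let $\pi:\mathcal C\to X$ be the projection and put $\mathcal C_x=\pi^{-1}(x)$. Following [HM, §2], define a distribution $\mathcal P$ on a dense open subset of $\mathcal C$ by
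$$\mathcal P_\alpha=(d\pi)^{-1}\big(\hat T_\alpha(\mathcal C_x)\big),\qquad x=\pi(\alpha),$$
where $\hat T_\alpha(\mathcal C_x)\subset T_x(X)$ is the affine tangent space. It depends only on $\mathcal C$.

The *Cauchy characteristic* $Ch(\mathcal P)$ is the kernel of the Frobenius tensor $\bigwedge^2\mathcal P\to T(\mathcal C)/\mathcal P$, taken where this kernel has constant rank. Cauchy characteristics are integrable and commute with pull-back by submersions.

For minimal components, the next statement is essentially [HM, Propositions 5, 8 and 9]. We give a proof that uses no completeness.

**Proposition 4.** *Let $\Sigma$ be a small piece of the leaf of $Ch(\mathcal P)$ through a general point $\alpha\in\mathcal C$. Then $Y^o=\pi(\Sigma)$ is a submanifold of $X$ whose Zariski closure $Y$ has the same dimension.*

*Let $\tilde Y\to Y$ be a desingularization, and let $s$ be a local inverse of $\tau$ near $\alpha$. For $\alpha'\in\Sigma$ outside a proper analytic subset, the curve $s(\alpha')$ lies in $Y$ and lifts to a quasi-line on $\tilde Y$.*

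*Proof.* Let $g$ be a standard curve with normal bundle $N$, and let $N^+\cong\mathcal O(1)^p$ be the positive part of $N$. The subspaces
$$\mathcal R_{[g]}=H^0(N^+)\subset H^0(N)=T_{[g]}(\mathcal K)$$
form a distribution $\mathcal R$ on $\mathcal K$.

Mark a point $y\in\mathbb P^1$. The deformations fixing $g(y)$ have tangent space $H^0(N(-y))$, and $d\tau$ sends such a section to its derivative at $y$. So the affine tangent space to $\mathcal C_{g(y)}$ is the preimage of $N^+_y$ in $T_{g(y)}(X)$. Since $N/N^+$ is trivial, a section of $N$ belongs to $H^0(N^+)$ exactly when its value at $y$ lies in $N^+_y$. This shows that $\tau^*\mathcal P=\rho^*\mathcal R$. Hence
$$\tau^*Ch(\mathcal P)=\rho^*Ch(\mathcal R).$$

Write $\mathcal R_{[g]}=A\otimes H^0(\mathcal O(1))$ with $A=H^0(N(-1))$. For $0\neq e\in H^0(\mathcal O(1))$, the subspace $A\otimes e$ is tangent to the family of curves through a fixed point. This family is an integral submanifold of $\mathcal R$, so the Frobenius tensor of $\mathcal R$ vanishes on $A\otimes e$. By polarization, the tensor has the form
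$$(a\otimes e,\ a'\otimes e')\longmapsto q(a,a')\,e\wedge e'$$
for a vector-valued bilinear form $q$. Its kernel is therefore $H^0(N_0)$, where
$$N_0=(\ker q)\otimes\mathcal O(1)\subset N .$$
Let $k-1$ be the rank of $N_0$.

Let $\mathcal L$ be the local leaf of $Ch(\mathcal R)$ through $\rho(s(\alpha))$. It has dimension $2k-2$, and $s(\Sigma)$ is open in $\rho^{-1}(\mathcal L)$. As $N_0$ is globally generated, $\mu$ has constant rank $k$ on $\rho^{-1}(\mathcal L)$. So $Y^o$ is a $k$-dimensional submanifold, containing an arc of each curve in $\rho(s(\Sigma))$.

Put $x=\pi(\alpha)$. The sections of $N_0$ vanishing at the marked point generate $N_0$ at all other points. So the members of $\mathcal L$ through $x$ sweep out a subset of $Y^o$ with non-empty interior. They belong to the algebraic family $\tau^{-1}(\mathbb PT_x(Y^o))$, which has dimension at most $k-1$. Hence $\dim Y=k$. After shrinking $\mathcal L$, all its members lie in $Y$.

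The map $\rho^{-1}(\mathcal L)\to Y$ lifts to a meromorphic map to $\tilde Y$. Its indeterminacy locus has codimension at least two, so it projects into a proper analytic subset of $\mathcal L$. Outside this subset the curves lift in a holomorphic family, and the lifts are immersions.

The normal bundle of such a lift has rank $k-1$ and injects into $N$. Its image contains all sections of $N_0$, since these come from deformations within the lifted family. As $N_0$ is a subbundle of rank $k-1$, the image equals $N_0\cong\mathcal O(1)^{k-1}$. So the lift is a quasi-line. ∎

We can now prove Theorems 1 and 2 in a form that involves no polarization.

**Proposition 5.** *Let $\mathcal K_1,\mathcal K_2$ be dominating components on a projective manifold $X$, not necessarily distinct, with $\mathcal C_1=\mathcal C_2$. Suppose that the sum of their classes does not contain three free curves. Then $\mathcal K_1=\mathcal K_2$, and the tangent map is birational.*

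*Proof.* Neither class contains two free curves. By Lemma 1 the general members are standard, so the tangent maps $\tau_1,\tau_2$ are generically finite.

Suppose that the conclusion fails. Choose a general $\alpha\in\mathcal C_1=\mathcal C_2$ with $\pi(\alpha)\notin X^{\rm nf}$. Near $\alpha$ there are local inverses $s_i$ of $\tau_i$ such that $s_1(\alpha')$ and $s_2(\alpha')$ are always different pointed curves.

The leaf $\Sigma$ and the variety $Y$ of Proposition 4 are the same for $s_1$ and $s_2$. Choose $\alpha'\in\Sigma$ such that both curves lift to quasi-lines on $\tilde Y$, and such that $\tilde Y\to Y$ is an isomorphism over $\pi(\alpha')$. The lifts $g_1,g_2$ are different pointed curves with the same tangent direction. This forces $\dim Y\geq2$. By Proposition 3, the class $[g_1]+[g_2]$ contains three free curves of $\tilde Y$.

Since $Y\not\subset X^{\rm nf}$, each of these three curves can be deformed to pass through a point which lies over $X\setminus X^{\rm nf}$ and at which $\tilde Y\to Y$ is a local isomorphism. Their images are then free curves on $X$. Pushing forward to $X$ contradicts the hypothesis. ∎

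*Proof of Theorem 1 and Theorem 2.* Let $\tilde X\to X$ be a desingularization. Dominating families of rational curves can be lifted to $\tilde X$ and pushed down to $X$ without changing their degree. So $\delta(L)$ is unchanged when $L$ is pulled back.

The strict transforms of general members of a dominating component $\mathcal K$ lie in a dominating component on $\tilde X$. The latter pushes down to an irreducible family whose closure contains $\mathcal K$. By maximality of $\mathcal K$, the two components are birational. We may thus assume that $X$ is smooth.

Every free curve has degree at least $\delta(L)$, and $L$ is nef. So a class of degree less than $3\delta(L)$ does not contain three free curves. Proposition 5 gives Theorem 2, and with $\mathcal K_1=\mathcal K_2$ it gives Theorem 1. ∎

*Proof of Corollary 1.* Choose a birational morphism $\tilde X\to X$ from a projective manifold such that the preimage of $Z$ is the support of an effective divisor $E$. The strict transforms of general members of $\mathcal K'$ have positive degree on $E$. They lie in a dominating component $\tilde{\mathcal K}$, all of whose members therefore meet $E$.

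A general member of $\mathcal K'$ is free, so it lies on no component other than $\mathcal K$. Hence $\tilde{\mathcal K}$ pushes down to an irreducible family of members of $\mathcal K$ meeting $Z$. The closure of this family contains $\mathcal K'$, so it equals $\mathcal K'$. Now apply Theorem 1 to $\tilde{\mathcal K}$ and the pull-back of $L$. ∎

## §4. Quotients of projective space and sharpness of the bounds

*Proof of Theorem 3.* We may assume that $X$ is smooth and $n\geq2$. By Lemma 1 and the two-point condition, the general member of $\mathcal K$ is a quasi-line. We keep only the quasi-lines. Twice their class does not contain three free curves, so Section 2 applies with $Y=X$.

Fix a very general point $x$ and a very ample divisor $H$ not containing it. Let $\mathcal U_x$ be the space of two-pointed members $g$ with $g(0)=x$, the second marked point being $\infty$. Let $z_1,\dots,z_a$ be the zeros of $g^*H$, counted with multiplicity. Define
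$$\Theta:\mathcal U_x\to\mathbb P(T_x(X)\oplus\mathbb C)=\mathbb P^n,\qquad \Theta(g)=\Big[g'(0):\sum_j z_j^{-1}\Big].$$
This is unchanged by rescaling the parameter.

Moving the second marked point along the curve fixes $g'(0)$ and translates $\sum z_j^{-1}$. So $\Theta$ maps each curve birationally onto the line through $[0:1]$ given by its tangent direction. By (2.1) and Proposition 3, the one-pointed members through $x$ form an open subset of $\mathbb PT_x(X)$. Thus $\Theta$ is birational. Let $F:\mathbb P^n\dashrightarrow X$ be $\Theta^{-1}$ followed by evaluation at $\infty$. It is dominant.

We claim that a very general member $\ell$ of $\mathcal K$ is the birational image of a line under $F$. Take $x_1=x$, and let $B^o\subset\mathcal U_x$ and $B$ be as in Proposition 2 and its proof.

The value of $t$ determines $\phi$, and hence determines the curve through $x$. It also determines the second marked point, unless $\ell(t)$ is a singular point of that curve. The singular points of the members through $x$ lie in a proper subvariety of $X$, which does not contain $\ell$. So $t$ is birational on $B^o$, and $B\dashrightarrow B^o$ has degree $\deg t$.

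The second entry of $\Theta$ defines a rational section $\theta$ of $\psi_1|_B$. Near any $b\in B$, choose a coordinate $\zeta$ on the fibers which vanishes at $\sigma_1$ and is an isomorphism on the component carrying $\sigma_1(b)$. Then
$$\theta=\sum_j\big(\zeta_j^{-1}-\zeta_\infty^{-1}\big)\,d\zeta ,$$
where the $\zeta_j$ correspond to the $z_j$, and $\zeta_\infty$ to the node joining $g$ to $\ell$. These values stay away from $0$, so $\theta$ is holomorphic.

Thus $\Theta|_B$ is given by sections of $\psi_1|_B$, which has degree $\deg t$ by (2.5). It follows that $\Theta$ maps $B^o$ birationally onto a line. Since $\ell$ is very general, $B^o$ meets the open set on which $\Theta$ is an isomorphism. This proves the claim. As $\dim\mathcal K=2n-2$, we conclude that $F$ maps a general line birationally onto a member of $\mathcal K$.

Finally, let $c,c'$ be two points of a general fiber of $F$. Let $\gamma$ be the local biholomorphism with $\gamma(c)=c'$ and $F\circ\gamma=F$. Take a general line $l$ near $c$, and the line $l'$ tangent to $\gamma(l)$ at a general point. Then $F(l)$ and $F(l')$ are tangent members of $\mathcal K$. By Proposition 3, $\gamma$ maps the segment of $l$ into $l'$.

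By the local form of the fundamental theorem of projective geometry, $\gamma$ is a projective transformation. So the finite group $\Gamma=\{\gamma\in PGL(n+1):F\circ\gamma=F\}$ is transitive on general fibers of $F$. Hence $F$ induces a birational map $\mathbb P^n/\Gamma\dashrightarrow X$. ∎

We finish by showing that the inequalities cannot be relaxed.

**Example 1.** Let $X$ be a smooth cubic surface and $L=-K_X$. Free curves have degree at least $2$, and $X$ is covered by conics, so $\delta(L)=2$. The irreducible singular hyperplane sections form a dominating component of degree $3=\frac32\delta(L)$.

Let $l$ be a general tangent line at a general point $x$. Blow up the three base points of the pencil of planes through $l$. This gives an elliptic surface of Euler number $12$. The tangent plane at $x$ contributes a fiber of type $I_2$. Reducible or cuspidal sections depend on only one parameter, so the other singular fibers are irreducible nodal curves. There are ten of them, and the tangent map has degree $10$.

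Moreover, the different contractions $X\to\mathbb P^2$ give different components of twisted cubics. Each has degree $3$ and has $\mathcal C=\mathbb PT(X)$. So Theorems 1 and 2 both fail in the case of equality. Products with abelian varieties give smooth examples in all higher dimensions.

The next example shows that Theorem 1 is sharp in higher dimensions even for curves joining two general points, and that Theorem 3 is sharp as well. For $n=3$ it is a compactification of one of Hitchin's twistor spaces [Hi]; a similar construction appears in [CD].

**Example 2.** Let $n\geq3$ and let $q_1,q_2,q_3$ be general quadratic forms in $z=(z_1,\dots,z_{n-1})$. Consider the hypersurface
$$X=\Big\{uv=\prod_{i=1}^3\big(\eta-q_i(z)\big)\Big\}\subset\mathbb P(1^{n-1},2,3,3).$$
The divisor $L=\mathcal O(3)$ is Cartier and ample on $X$.

The curves on which $z$ and $\eta$ are constant cover $X$ and have degree $2$. Suppose that a curve of degree $1$ passes through a general point. The ratios $z_i/z_1$ are constant on it, since their cubes have degree at most $1$. In the chart $z_1=1$, the functions $\eta,u,v$ are then polynomials of degree at most $1$ in a parameter. The equation forces $\eta$ to be constant, and then $u$ and $v$ as well. This is absurd, so $\delta(L)=2$.

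Now let $z(t)$ parametrize a line in $\mathbb P^{n-2}$, and let $\eta(t)$ be quadratic. Distribute the two linear factors of each
$$P_i(t)=\eta(t)-q_i(z(t))$$
between $u(t)$ and $v(t)$, one to each. We obtain a family of rational curves of degree $3$ and dimension $(2n-6)+3+1=2n-2$. It is irreducible, because the discriminants of the $P_i$ are distinct irreducible polynomials in the coefficients of $\eta$. By Lemma 1, applied on a desingularization, a dominating component of degree $3<2\delta(L)$ has dimension at most $2n-2$. So the family is dense in a component.

Work in the chart $z_1=1$. A general tangent vector fixes $z(t)$, $\eta(0)$, $\eta'(0)$, $u(0)$ and $u'(0)$. Write
$$P_i(t)=m_i(1+r_it)\big(1+(a_i-r_i)t\big),\qquad u(t)=u(0)\prod_i(1+r_it).$$
Then $m_i$, $a_i$ and $r_1+r_2+r_3$ are prescribed. The coefficient of $t^2$ in $\eta$ must equal $m_ir_i(a_i-r_i)+q_i(z'(0))$ for each $i$.

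Eliminating this coefficient leaves two conics in the plane $r_1+r_2+r_3=\text{const}$. They do not meet at infinity, since $\pm m_1^{-1/2}\pm m_2^{-1/2}\pm m_3^{-1/2}\neq0$ at a general point. For general data they meet in four distinct points. So the tangent map has degree $4$ onto $\mathbb PT(X)$, while $L\cdot\mathcal K=\frac32\delta(L)$. The conclusion of Theorem 3 also fails, because the images of lines in $\mathbb P^n/\Gamma$ have a birational tangent map.

## References

[BBI] Bădescu, L., Beltrametti, M. C. and Ionescu, P.: Almost-lines and quasi-lines on projective manifolds. In *Complex analysis and algebraic geometry*, de Gruyter, 2000, 1–27.

[BHPV] Barth, W., Hulek, K., Peters, C. and Van de Ven, A.: *Compact complex surfaces.* Second edition, Springer, 2004.

[CD] Casagrande, C. and Druel, S.: Locally unsplit families of rational curves of large anticanonical degree on Fano manifolds. Int. Math. Res. Not. (2015); arXiv:1212.5083.

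[CMS] Cho, K., Miyaoka, Y. and Shepherd-Barron, N. I.: Characterizations of projective space and applications to complex symplectic manifolds. Adv. Stud. Pure Math. **35** (2002) 1–88.

[FP] Fulton, W. and Pandharipande, R.: Notes on stable maps and quantum cohomology. Proc. Sympos. Pure Math. **62**, Part 2 (1997) 45–96.

[Hi] Hitchin, N. J.: Polygons and gravitons. Math. Proc. Cambridge Philos. Soc. **85** (1979) 465–476.

[HK] Hwang, J.-M. and Kim, H.: Varieties of minimal rational tangents on Veronese double cones. Algebr. Geom. **2** (2015) 176–192.

[HM] Hwang, J.-M. and Mok, N.: Birationality of the tangent map for minimal rational curves. Asian J. Math. **8** (2004); arXiv:math/0304101.

[IV] Ionescu, P. and Voica, C.: Models of rationally connected manifolds. J. Math. Soc. Japan **55** (2003) 143–164.

[Ke] Kebekus, S.: Characterizing the projective space after Cho, Miyaoka, Mori and Shepherd-Barron. In *Complex geometry (Göttingen, 2000)*, Springer, 2002; arXiv:math/0107069.

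[KK] Kebekus, S. and Kovács, S. J.: Are rational curves determined by tangent vectors? Ann. Inst. Fourier **54** (2004) 53–80.

[Ko] Kollár, J.: *Rational curves on algebraic varieties.* Springer, 1996.

[VZ] Vakil, R. and Zinger, A.: A desingularization of the main component of the moduli space of genus-one stable maps into $\mathbb P^n$. Geom. Topol. **12** (2008) 1–95.
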